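\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\title{Conics in Kummer quartics and a ternary quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of a theorem of Degtyarev: a smooth
quartic surface with $16$ disjoint smooth conics has at most $800$ conics,
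and only the Mukai quartic attains this bound.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

The ground field is~$\CC$ throughout.

Barth and Bauer~\cite{BB} found smooth quartics in~$\PP^3$ with $352$ conics
by embedding Kummer surfaces so that the sixteen exceptional curves become
conics. Within the same family, Bauer~\cite{Bauer} reached $432$ conics.
Degtyarev~\cite{D800} then constructed a quartic with $800$ conics, and
in~\cite{DKummer} he proved that it is the unique extremal member of the
family. He reads this statement off a computer-aided classification of all
configurations of lines and conics in the family, $211$ of which are rigid.
Later, he extended it to all smooth quartics~\cite{Dall} by a much larger
computation in Niemeier lattices.

Our goal is a proof of the theorem of~\cite{DKummer} that can be checked by
hand. The results are stated in \S\ref{s.results}, using the terminology of
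\S\ref{s.notions}.

\subsection{Basic notions}\label{s.notions}
Let $X\subset\PP^3$ be a smooth quartic and $h\in\NS(X)$ the class of a plane
section. A \emph{conic} is a curve $c\subset X$ of degree~$2$ and arithmetic
genus~$0$; equivalently, $c\cdot h=2$ and $c^2=-2$. It is either smooth or a
pair of distinct intersecting lines, and \emph{both kinds are counted}. Each
component of~$c$ has negative intersection with~$c$, so a conic is determined
by its class. The plane spanned by~$c$ contains a second conic $h-c$, which
differs from~$c$ because $c\cdot(h-c)=4$.

As in~\cite{DKummer}, we call $X$ a \emph{Barth--Bauer quartic} if it carries
a set~$\Omega$ of $16$ pairwise disjoint smooth conics.

\subsection{Principal results}\label{s.results}
The \emph{Mukai quartic}~$Y$ is given by
\[
\Phi:=z_0^4+z_1^4+z_2^4+z_3^4+12z_0z_1z_2z_3=0;
\]
this is the surface with a faithful symplectic action of~$M_{20}$ described
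in~\cite{Mukai}.

\begin{theorem}[Degtyarev~\cite{DKummer}; see \S\ref{proof.main}]\label{th.main}
A Barth--Bauer quartic has at most $800$ conics. The Mukai quartic~$Y$ is a
Barth--Bauer quartic with exactly $800$ conics, and every other such quartic
is projectively equivalent to~$Y$.
\end{theorem}

To a pair $(X,\Omega)$ we attach, in \S\ref{s.lattice}, a free abelian
group~$\Lambda$ of rank at most~$3$ with an integer-valued quadratic form~$q$
such that $q(x)\ge7$ for all $x\ne0$. Let $\nu_j$ be the number of pairs
$\pm x\in\Lambda$ with $q(x)=j$.

\begin{proposition}[see \S\ref{proof.count}]\label{prop.count}
The number of conics on~$X$ is at most
\[
352+80\nu_7+48\nu_9+32\nu_{10}+8\nu_{13}.
\]
\end{proposition}

The point of the proof is that $13<2\cdot7$. This inequality forces the pairs
$\pm x$ being counted into distinct nonzero classes of $\Lambda/2\Lambda$, so
that there are at most seven of them. A single $4\times4$ Gram matrix then
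gives the bound $800$. In the case of equality, it also shows that the
underlying abelian surface is the square of an elliptic curve with complex
multiplication, and the uniqueness follows.

Apart from the Riemann--Roch and Hodge index theorems, we rely on Nikulin's
theorem on sixteen disjoint rational curves and on textbook facts about
abelian surfaces and complex multiplication, each stated where it is used. We
do not use the Torelli theorem, discriminant forms, the classification of
symplectic actions, or any result of \cite{D800,DKummer,Dall}. The list of all
configurations in~\cite{DKummer} is bypassed rather than reproved.

\subsection{Relation to earlier work}\label{s.credits}
The passage to a $(1,9)$-polarized abelian surface comes
from~\cite{BB,Bauer}. Sorting conics by their intersections with~$\Omega$ and
applying the Hodge index theorem is also the first step of~\cite{DKummer}. Our
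pairs $\pm x$ play the role of the clusters of conics in that paper, and the
coefficients in Proposition~\ref{prop.count} can be seen in its table of strata
of codimension~$1$. A counterpart of Lemma~\ref{lem.mod2} appears there as an
outcome of the computation. What is added here is the use of the minimum
of~$q$ in place of the enumeration, together with the uniqueness argument.

The form~$q$ is an analogue of Kani's refined Humbert invariant~\cite{Kani},
and the reduction of short vectors modulo~$2$ goes back to Voronoi
(see~\cite{CS}). Bonnaf\'e and Sarti~\cite{BS} found $320$ conics on~$Y$ and
identified $Y$ as the Kummer surface of the square of $\CC/\Z[\sqrt{-10}]$.
That $Y$ is the quartic of~\cite{D800} was noticed by Roulleau
(see~\cite{DKummer}). Naskr\k{e}cki~\cite{Naskrecki} used computer algebra to
write down all $800$ conics and sixteen disjoint ones; like him, we start from
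planes whose equations have two terms. The group and the six points in
\S\ref{s.sixteen} are those of Kummer's classical $16_6$ configuration (see,
e.g.,~\cite{Eklund}).

\subsection{Contents of the paper}
The form~$q$ is constructed in \S\ref{S.BB}, and the upper bound is proved in
\S\ref{S.count}. In \S\ref{S.Mukai}, which is independent of these two
sections, we find the required conics on~$Y$. The uniqueness is settled in
\S\ref{S.proofs}.

\section{Barth--Bauer quartics as Kummer surfaces}\label{S.BB}

In this section and the next, $(X,\Omega)$ is a fixed Barth--Bauer quartic.

\subsection{Divisors on a Kummer surface (see \cite{Nikulin,BL})}\label{s.Kummer}
By Nikulin's theorem~\cite{Nikulin}, sixteen disjoint smooth rational curves
on a projective $K3$-surface are the exceptional curves of a Kummer
construction. Thus, there are an abelian surface~$A$ and maps
\[
A\overset{\beta}\longleftarrow\tilde A\overset{\pi}\longrightarrow X,
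\]
where $\beta$ is the blow-up of $A[2]$, the map $\pi$ is the quotient by the
involution~$\iota$ induced by~$-1$, and the exceptional curves~$\tilde e$
of~$\beta$ map onto the conics $e\in\Omega$. We identify $\Omega$ with
$A[2]=H_1(A;\FF_2)\cong\FF_2^4$.

A class $c\in\NS(X)$ is determined by its pull-back. We write $c=[D,m]$, where
$D\in\NS(A)$ and $m\colon\Omega\to\Z$, if
$\pi^*c=\beta^*D-\sum m_e\tilde e$. Then
\begin{equation}\label{eq.product}
[D,m]\cdot[D',m']=\tfrac12\Bigl(D\cdot D'-\sum m_em'_e\Bigr),\qquad
[D,m]\cdot e=m_e.
\end{equation}
Recall that $\NS(A)$ is an even lattice of rank at most~$4$, primitive in
$H^2(A;\Z)$. Each class~$D$ is an alternating form on $H_1(A;\Z)$ with
Pfaffian $\pm\frac12D^2$.

The \emph{polar form} of a polynomial $f\colon\FF_2^4\to\FF_2$ of degree at
most~$2$ is the alternating form $f(a+b)+f(a)+f(b)+f(0)$. The following
description of $\NS(X)$ is classical.

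\begin{lemma}\label{lem.glue}
A pair $(D,m)$ defines a class in $\NS(X)$ if and only if $m\bmod2$ is a
polynomial of degree at most~$2$ with polar form $D\bmod2$.
\end{lemma}

\begin{proof}
A line bundle on~$\tilde A$ descends to~$X$ if and only if $\iota$ lifts to it
so as to act trivially over all curves~$\tilde e$. The $\iota$-invariant
bundles are $\beta^*L\otimes\mathcal O(-\sum m_e\tilde e)$ with $L$ symmetric.
By the Appell--Humbert theorem \cite[Chapters 2 and~4]{BL}, the symmetric
bundles~$L$ of class~$D$ correspond to the maps
$\chi\colon H_1(A;\Z)\to\{\pm1\}$ such that
$\chi(\lambda+\mu)=(-1)^{D(\lambda,\mu)}\chi(\lambda)\chi(\mu)$, and the two
lifts of~$-1$ act on the fibers of~$L$ over the points $e=\frac12\lambda$ by
$\chi(\lambda)$ and $-\chi(\lambda)$, respectively. The twist by
$\mathcal O(-m_e\tilde e)$ multiplies this sign by $(-1)^{m_e}$. Hence, the
condition for descent is $(-1)^m=\pm\chi$.
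\end{proof}

There are $32$ polynomials with a given polar form. In suitable coordinates,
they are obtained by adding an affine function to $0$, $t_1t_2$, or
$t_1t_2+t_3t_4$. Therefore, their numbers of zeros are distributed as follows:
\begin{equation}\label{eq.zeros}
\begin{array}{l|ccc|ccc|cc}
\text{rank of the polar form}&\multicolumn{3}{c|}{0}&\multicolumn{3}{c|}{2}&
 \multicolumn{2}{c}{4}\\\hline
\text{number of zeros}&0&8&16&4&8&12&6&10\\
\text{number of polynomials}&1&30&1&4&24&4&16&16
\end{array}
\end{equation}

\subsection{The polarization}\label{s.H}
Since $h\cdot e=2$ for all $e\in\Omega$, Lemma~\ref{lem.glue}
and~\eqref{eq.product} give
\[
h=[2H,2],\qquad H\in\NS(A),\quad H^2=18.
\]
The class $2H=\beta_*\pi^*h$ is effective and of positive square, so $H$ is
ample.

\begin{lemma}\label{lem.primitive}
The class $H$ is primitive.
\end{lemma}

\begin{proof}
Otherwise, $H=3\Theta$ with $\Theta^2=2$, and $\Theta\bmod2$ has rank~$4$. By
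Lemma~\ref{lem.glue} and~\eqref{eq.zeros}, there is a class
$r=[\Theta,m]\in\NS(X)$ in which $m$ has ten values~$0$ and six values~$1$. We
have $r^2=-2$ and $r\cdot h=0$. By Riemann--Roch, one of $\pm r$ is effective,
which contradicts the ampleness of~$h$.
\end{proof}

We will use twice the following standard fact (see~\cite{Kani}):
\begin{itemize}
\item[$(*)$]
a primitive class $F\in\NS(A)$ with $F^2=0$ and $F\cdot H>0$ is the class of
an elliptic subgroup of~$A$.
\end{itemize}

\subsection{The ternary form}\label{s.lattice}
For a class $D\in\NS(A)$ with $D\cdot H$ even, let
\[
k(D):=\tfrac12D\cdot H,\qquad q(D):=k(D)^2-\tfrac92D^2.
\]
The integer $q(D)$ is $-\frac92$ times the square of the projection of~$D$ to
$H^\perp\otimes\Q$. By Lemma~\ref{lem.primitive}, the group
\[
\Lambda:=\bigl\{D\in\NS(A)\bigm|D\cdot H\in2\Z\bigr\}\big/\Z H
\]
is free of rank at most~$3$, and by the Hodge index theorem $q$ is a positive
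definite form on~$\Lambda$. Since $k(H)=9$, a vector $x\in\Lambda$ determines
the residue $k\bmod9$, and each integer with this residue is $k(D)$ for exactly
one representative~$D$ of~$x$. Note also that $q(x)\equiv k^2\bmod9$.

\begin{lemma}\label{lem.min}
One has $q(x)\ge7$ for each nonzero $x\in\Lambda$.
\end{lemma}

\begin{proof}
The squares modulo~$9$ are $0$, $1$, $4$, $7$, so we only need to exclude
$q(x)=1$ and $q(x)=4$. In these cases $k\equiv\pm1$ and $k\equiv\pm2\bmod9$,
respectively. Hence, one of $\pm x$ has a representative~$D$ with
$k(D)\in\{1,2\}$ and $q(D)=k(D)^2$, that is, $D^2=0$. By~$(*)$, the class $D$
is a positive multiple of an elliptic subgroup~$E$, and $E\cdot H\le4$. As $E$
contains four points of $A[2]$, its proper transform has degree
$2E\cdot H-8\le0$ with respect to the ample class $\pi^*h$. This is impossible.
\end{proof}

\section{Conics and short vectors}\label{S.count}

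We first assign a vector of~$\Lambda$ to each conic, and then count the
vectors that occur.

\subsection{Proof of Proposition~\ref{prop.count}}\label{proof.count}
Set aside the $32$ conics $e$ and $h-e$, $e\in\Omega$, and let $c$ be any other
conic. Both $c\cdot e$ and $(h-c)\cdot e$ are nonnegative, so that
$0\le c\cdot e\le2$ for all $e\in\Omega$. Thus, we can write
\[
c=[H+B,1+n],\qquad B\in\NS(A),\quad n\colon\Omega\to\{0,\pm1\}.
\]
The support of~$n$ is the zero set of the polynomial $(1+n)\bmod2$, and its
size~$w$ is even by~\eqref{eq.zeros}. Let $\sum n_e=2k$; then $k$ is an integer
and $|k|\le\frac12w\le8$. By~\eqref{eq.product}, the equations $c\cdot h=2$
and $c^2=-2$ become
\[
B\cdot H=2k,\qquad B^2=w-6.
\]
Hence, $B$ represents a vector $x\in\Lambda$, and
\begin{equation}\label{eq.q}
q(x)=k^2+27-\tfrac92w.
\end{equation}
If $x=0$, then $B=0$, as $|B\cdot H|<18$; in this case $k=0$ and $w=6$.
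Otherwise, $q(x)\ge7$ by Lemma~\ref{lem.min}.

The polar form $(H+B)\bmod2$ is nonzero. Indeed, if $H+B$ were divisible by~$2$,
both $w$ and $(H+B)^2=12+4k+w$ would be divisible by~$8$, and $k$ would be odd.
This would leave $w=8$, $|k|\le3$ or $w=16$, $|k|\le7$, so that $x\ne0$ and
$q(x)\le4$.

It follows from~\eqref{eq.zeros} that $w=4$, $6$, $8$, $10$, or~$12$, and that,
for a given~$B$, the support of~$n$ can be chosen in at most $4$, $16$, $24$,
$16$, or~$4$ ways, respectively. The signs of~$n$ can then be chosen in
$\binom{w}{w/2+k}$ ways. Listing the case $x=0$ and all solutions
of~\eqref{eq.q} with $q(x)\ge7$ and $|k|\le\frac12w$, we get the following
bounds on the number of conics with a given~$B$:
\[
\begin{array}{c|c|cc|ccc|c|c}
q(x)&0&\multicolumn{2}{c|}{7}&\multicolumn{3}{c|}{9}&10&13\\\hline
w&6&8&10&4&6&12&4&4\\
k&0&\pm4&\pm5&0&\pm3&\pm6&\pm1&\pm2\\
\text{conics}&16\cdot20&24&16&4\cdot6&16&4&4\cdot4&4
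\end{array}
\]
A vector~$x$ determines $k\bmod9$, and therefore it has at most one
representative~$B$ in each column. If $q(x)=9$, then $x$ contributes either to
the column $k=0$ or to the other two, but not to both. Thus, the zero vector
accounts for at most $320$ conics, and a vector with $q(x)=7$, $9$, $10$,
or~$13$ accounts for at most $40$, $24$, $16$, or~$4$ conics, respectively.
Summing over all~$x$ and adding the $32$ conics set aside, we obtain the
statement.
\qed

\subsection{Short vectors}\label{s.short}
Call a vector $x\in\Lambda$ \emph{short} if $0<q(x)<14$.

\begin{lemma}\label{lem.mod2}
Distinct pairs $\pm x$ of short vectors lie in distinct nonzero classes of
$\Lambda/2\Lambda$. In particular, there are at most seven such pairs.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.min}, one has $q\ge28$ on $2\Lambda\smallsetminus\{0\}$, so a
short vector is not in~$2\Lambda$. If $x\equiv y\bmod2\Lambda$ and
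$x\ne\pm y$, then $2q(x)+2q(y)=q(x+y)+q(x-y)\ge56$, so $x$ and~$y$ are not both
short.
\end{proof}

\begin{proposition}\label{prop.bound}
The quartic~$X$ has at most $800$ conics. If it has $800$, then there are
classes $D_0,D_1,D_2\in\NS(A)$ such that
\begin{equation}\label{eq.D}
D_j\cdot H=8,\quad D_j^2=2,\quad
D_0\cdot D_1=D_0\cdot D_2=3,\quad D_1\cdot D_2=4.
\end{equation}
\end{proposition}

\begin{proof}
If $\nu_7\le3$, Proposition~\ref{prop.count} and Lemma~\ref{lem.mod2} give at
most $352+3\cdot80+4\cdot48=784$ conics. Assume, therefore, that there are four
distinct pairs $\pm x_0,\dots,\pm x_3$ with $q(x_j)=7$. The congruence
$k^2\equiv7\bmod9$ means that $k\equiv\pm4\bmod9$. Changing signs if necessary,
we can represent $x_j$ by a class~$D_j$ with $D_j\cdot H=8$, and then
$D_j^2=2$. For $j\ne l$, we have
\[
q(x_j\pm x_l)=14\pm b_{jl},\qquad\text{where}\quad b_{jl}:=32-9D_j\cdot D_l.
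\]
Lemma~\ref{lem.min} gives $|b_{jl}|\le7$, so that $b_{jl}=5$ or~$-4$.
Accordingly, the class of $x_j+x_l$ in $\Lambda/2\Lambda$ contains a short
vector with $q=9$ or $q=10$.

By Lemma~\ref{lem.mod2}, this class determines~$b_{jl}$ and differs from the
classes of $x_0,\dots,x_3$. Hence, the seven nonzero classes of
$\Lambda/2\Lambda$ are those of
\[
x_0,\ x_1,\ x_2,\ x_3,\quad x_0+x_1,\ x_0+x_2,\ x_0+x_3.
\]
For $\{j,l,r\}=\{1,2,3\}$, the only class available for $x_j+x_l$ is that of
$x_0+x_r$, and so $b_{jl}=b_{0r}=:b_r$. The Gram matrix of $x_0,\dots,x_3$ with
respect to~$2q$ is thus
\[
\begin{bmatrix}
14&b_1&b_2&b_3\\
b_1&14&b_3&b_2\\
b_2&b_3&14&b_1\\
b_3&b_2&b_1&14
\end{bmatrix}.
\]
Its eigenvalues are $14\pm b_1\pm b_2\pm b_3$, with an even number of minus
signs. One of them vanishes, because $\rank\Lambda\le3$, and the only way to
obtain zero is $14-5-5-4$. After renumbering, $b_1=b_2=5$ and $b_3=-4$, which
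gives~\eqref{eq.D}. Moreover, $\nu_7=4$, $\nu_9=2$, $\nu_{10}=1$, and
$\nu_{13}=0$, so that the number of conics is at most
\[
352+4\cdot80+2\cdot48+32=800.\qedhere
\]
\end{proof}

\section{The Mukai quartic}\label{S.Mukai}

In this section, we exhibit $800$ conics on~$Y$, and then sixteen disjoint
smooth ones. The surface~$Y$ is smooth: at a singular point, one would have
$z_j^4=-3T$ for all~$j$, where $T:=z_0z_1z_2z_3$, whence $T^4=81T^4$ and all
$z_j=0$. We use the notation
\begin{gather*}
i:=\sqrt{-1},\qquad\varphi:=\tfrac12(1+\sqrt5),\qquad\tau:=2+\sqrt5,\\
s:=z_0+z_1,\qquad d:=z_0-z_1,\qquad s':=z_2+z_3,\qquad d':=z_2-z_3.
\end{gather*}

\subsection{Symmetries}\label{s.symmetries}
The polynomial~$\Phi$ is invariant under the group~$M$ generated by the
permutations of the coordinates and the diagonal maps
$z_j\mapsto\epsilon_jz_j$ with
$\epsilon_j^4=\epsilon_0\epsilon_1\epsilon_2\epsilon_3=1$. Modulo scalars,
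there are $16$ such diagonal maps. It is also invariant under the involution
\[
\sigma\colon(z_0,z_1,z_2,z_3)\mapsto\tfrac12(s+s',\,s-s',\,d+d',\,d-d').
\]
Indeed, with $P:=\sum z_j^4$ and $R:=\sum_{j<l}z_j^2z_l^2$, we have
$\Phi=P+12T$ and
\[
P\circ\sigma=\tfrac14(P+6R+24T),\qquad T\circ\sigma=\tfrac1{16}(P-2R+8T).
\]
The first of the next two identities is immediate, and the second is its
image under~$\sigma$:
\begin{align}
\Phi&=(z_2^2-z_3^2)^2+2(z_2z_3+3z_0z_1)^2+(z_0^4-18z_0^2z_1^2+z_1^4),
 \label{eq.split1}\\
\Phi&=(dd')^2+\tfrac18(d^2-d'^2+3s^2-3s'^2)^2-(s^4-3s^2s'^2+s'^4).
 \label{eq.split2}
\end{align}

\subsection{Split planes (cf.~\cite{BS,Naskrecki})}\label{s.planes}
Denote by $\langle a_0,a_1,a_2,a_3\rangle$ the plane $\sum a_jz_j=0$. The matrix
of~$\sigma$ is symmetric, so $\sigma$ acts on the coefficients~$a_j$ by the same
formula as on the coordinates. We say that a plane \emph{splits} if the
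restriction of~$\Phi$ to it is a product of two quadratic forms. By
\S\ref{s.notions}, a split plane contains two distinct conics of~$Y$, each of
which spans it.

\begin{lemma}\label{lem.800}
The quartic~$Y$ has at least $800$ conics.
\end{lemma}

\begin{proof}
Since $\tau^4-18\tau^2+1=0$, identity~\eqref{eq.split1} restricts to a sum of
two squares on the plane $\langle\tau,1,0,0\rangle$. Hence, this plane splits.
Its $M$-orbit has $12\cdot4=48$ elements.

The plane $\langle3,1,1,1\rangle$ splits as well. On this plane, with
$t:=z_1z_2+z_1z_3+z_2z_3$, Newton's formula reads
$z_1^4+z_2^4+z_3^4=81z_0^4-36tz_0^2+2t^2-12T$, so that
\[
\Phi=2(t^2-18tz_0^2+41z_0^4)
\]
is a binary quadratic form in $t$ and~$z_0^2$. Applying $\sigma$ to members of
these two $M$-orbits, we get three more split planes:
\begin{align*}
\sigma\langle\tau,1,0,0\rangle&=\langle\varphi,\varphi,1,1\rangle,&
 \mu&=\varphi^4,\\
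\sigma\langle\tau,i,0,0\rangle&=\langle2+i,2+i,\sqrt5,\sqrt5\rangle,&
 \mu&=\tfrac1{25}(-7+24i),\\
\sigma\langle3,1,i,-i\rangle&=\langle2,2,1+i,1-i\rangle,&
 \mu&=-4.
\end{align*}
For these three planes, the point $(a_0^4:a_1^4:a_2^4:a_3^4)$ is
$(\mu:\mu:1:1)$ with $\mu$ as shown, and for $\langle3,1,1,1\rangle$ it is
$(81:1:1:1)$. The six numbers $\mu^{\pm1}$ are distinct, so permutations of the
coordinates produce $3\cdot6+4=22$ distinct points. The $16$ diagonal maps
preserve the point assigned to a plane, and they act freely on the planes with
all $a_j\ne0$. In total, there are at least $48+22\cdot16=400$ split planes.
\end{proof}

\subsection{Sixteen disjoint conics}\label{s.sixteen}
On the plane $\Pi:=\langle1,1,\varphi,\varphi\rangle$ we have $s=-\varphi s'$,
and $d$, $d'$, $s'$ can be taken for coordinates. Since $\varphi^2-1=\varphi$ and
$\varphi^4-3\varphi^2+1=0$, identity~\eqref{eq.split2} shows that $Y$ contains
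the conic $c\subset\Pi$ given by
\[
Q:=(d^2-d'^2+3\varphi s'^2)+2\sqrt{-2}\,dd'=0.
\]
The form~$Q$ has determinant $3\varphi\ne0$, so $c$ is smooth.

Let $K:=\Q(i,\sqrt5)$; note that $\sqrt{-2}\notin K$. We claim that $c$
\emph{has no $K$-rational points}. At such a point, both $dd'$ and
$d^2-d'^2+3\varphi s'^2$ would vanish. Then $s'\ne0$, and $3\varphi$ would be a
square in~$K$. Being positive, it would be a square in the real subfield
$\Q(\sqrt5)$, whereas its Galois conjugate $\frac32(1-\sqrt5)$ is negative.

\begin{lemma}\label{lem.16}
The surface~$Y$ is a Barth--Bauer quartic.
\end{lemma}

\begin{proof}
Pass to the coordinates~$y$ given by $(z_0,z_1,z_2,z_3)=(y_0,y_1,y_2,iy_3)$.
Then
\[
\Phi=\sum y_j^4+12i\,y_0y_1y_2y_3,\qquad dd'=(y_0-y_1)(y_2-iy_3),
\]
and $\Pi$ is the orthogonal complement of $a:=(1,1,\varphi,i\varphi)$ with
respect to $\sum y_j^2$. Regard $y$ as the quaternion
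$y_0+y_1\qi+y_2\qj+y_3\qk$ with complex coefficients. The maps
\[
y\mapsto\xi y\eta,\qquad\xi,\eta\in\{1,\qi,\qj,\qk\},
\]
permute the coordinates and change an even number of signs, so they preserve
both $\Phi$ and $\sum y_j^2$. They constitute a group $G\cong(\Z/2)^4$ of
projective automorphisms of~$Y$. It suffices to show that
$c\cap gc=\varnothing$ for each $g\in G\smallsetminus\{1\}$.

The following vectors represent six distinct points of the orbit $Ga$, all
lying in~$\Pi$:
\begin{align*}
p_1&:=\qi a=(-1,1,-i\varphi,\varphi),&
 p_4&:=i\,a\qi=i(-1,1,i\varphi,-\varphi),\\
p_2&:=\qj a=(-\varphi,i\varphi,1,-1),&
 p_5&:=i\,a\qj=i(-\varphi,-i\varphi,1,1),\\
p_3&:=\qk a=(-i\varphi,-\varphi,1,1),&
 p_6&:=i\,a\qk=i(-i\varphi,\varphi,-1,1).
\end{align*}
The form $dd'$ equals $4i\varphi$ at $p_1$, $p_4$ and $-2i\varphi$ at the other
four vectors. No two of these values add up to zero. As all $p_j$ are
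$K$-rational and $\sqrt{-2}\notin K$, it follows that
\begin{equation}\label{eq.nonzero}
Q(p_j)+Q(p_l)\ne0\quad\text{for all $j$, $l$}.
\end{equation}

Each element $g\ne1$ is represented by a linear map such that $gp_j=p_l$ and
$gp_l=-p_j$ for some $j\ne l$. For the left (respectively, right) multiplication
by an imaginary unit, take the two vectors in the left (respectively, right)
column that involve the other two units, in a suitable order. For
$y\mapsto-i\,\xi y\eta$ with $\xi,\eta\ne1$, take $p_j=\xi a$ and
$p_l=i\,a\eta$. Since $G$ is abelian and $g$ moves a point of~$Ga$, it
moves~$a$. Hence, $g\Pi\ne\Pi$, and $\Pi\cap g\Pi$ is the line through $p_j$
and~$p_l$.

Assume that $y\in c\cap gc$. Then $y=\lambda p_j+\mu p_l$ for some
$(\lambda,\mu)\ne(0,0)$, and the point $gy=\lambda p_l-\mu p_j$ also lies
in~$c$. Therefore,
\[
0=Q(y)+Q(gy)=(\lambda^2+\mu^2)\bigl(Q(p_j)+Q(p_l)\bigr).
\]
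By~\eqref{eq.nonzero}, we have $\mu=\pm i\lambda$. Thus, $y$ is a $K$-rational
point of~$c$, a contradiction.
\end{proof}

\section{End of the proof}\label{S.proofs}

It remains to analyze the case of equality in Proposition~\ref{prop.bound}.

\subsection{Extremal quartics}\label{s.extremal}
The group $\Aut\CC$ of all field automorphisms of~$\CC$ acts on projective
varieties through the coefficients of their equations.

\begin{proposition}\label{prop.unique}
Up to projective equivalence, any two Barth--Bauer quartics with $800$ conics
are conjugate under $\Aut\CC$.
\end{proposition}

\begin{proof}
Let $X$ be such a quartic, and let $D_0$, $D_1$, $D_2$ be as in~\eqref{eq.D}.
Consider the following classes, listed with their products with
$(H,D_0,D_1,D_2)$:
\begin{align*}
F_1&:=H-2D_0+D_2,&&(10,7,6,4),\\
F_2&:=H-D_0-D_1+D_2,&&(10,6,7,3),\\
u&:=D_1+D_2-H,&&(-2,-2,-2,-2),\\
v&:=D_0-D_2-3F_1-3F_2,&&(-60,-40,-40,-20).
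\end{align*}
We find that $F_1\cdot F_2=1$, $u^2=-2$, $v^2=-20$, and all other products of
these four classes, including $F_1^2$ and~$F_2^2$, vanish. Besides,
$H=10F_1+10F_2+u+3v$.

By~$(*)$, the classes $F_1$, $F_2$ are those of elliptic subgroups $E_1$, $E_2$,
and $F_1\cdot F_2=1$ means that $A=E_1\times E_2$. Recall the standard
description of the N\'eron--Severi lattice of a product: the map
\[
\gamma\colon f\mapsto(\text{graph of $f$})-F_1-(\deg f)F_2
\]
is a group isomorphism from $\Hom(E_1,E_2)$ onto
$\{F_1,F_2\}^\perp\subset\NS(A)$, and one has $\gamma(f)^2=-2\deg f$. Thus, $u$
corresponds to an isomorphism, which we use to identify $E_1=E_2=:E$. Then
$v=\gamma(f)$ for an endomorphism~$f$ of degree~$10$ and trace $-u\cdot v=0$.
We conclude that
\[
A=E\times E,\qquad H=10F_1+10F_2+\gamma(1+3f),\qquad f^2=-10.
\]
The quartic~$X$ is the Kummer surface of~$A$ embedded by the complete linear
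system of $h=[2H,2]$. Hence, it is recovered from the pair $(E,f)$ by a
construction that commutes with $\Aut\CC$.

We are left to show that any two pairs $(E,f)$, $(E',f')$ with $f^2=f'^2=-10$
are conjugate. An endomorphism is determined by its action on the tangent
space at the origin, and here this action is the multiplication by
$\pm\sqrt{-10}$. After a complex conjugation of one of the pairs, if necessary,
the two signs agree. Both curves have complex multiplication by
$\Z[\sqrt{-10}]$, the full ring of integers of $\Q(\sqrt{-10})$. The
$j$-invariants of all elliptic curves with complex multiplication by the ring
of integers of an imaginary quadratic field are conjugate over that field
\cite[Theorem~II.4.3]{Silverman}. Therefore, some automorphism of~$\CC$ fixing
$\sqrt{-10}$ takes $E$ to a curve isomorphic to~$E'$, and it necessarily takes
$f$ to~$f'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
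The upper bound is given by Proposition~\ref{prop.bound}. Together with
Lemmas~\ref{lem.800} and~\ref{lem.16}, it shows that $Y$ is a Barth--Bauer
quartic with exactly $800$ conics. By Proposition~\ref{prop.unique}, any other
such quartic is projectively equivalent to a conjugate of~$Y$ under $\Aut\CC$.
Since $\Phi$ has rational coefficients, the only conjugate of~$Y$ is $Y$
itself.
\qed

\begin{thebibliography}{99}

\bibitem{BB}
W.~Barth and Th.~Bauer, \emph{Smooth quartic surfaces with $352$ conics},
Manuscripta Math. \textbf{85} (1994), 409--417.

\bibitem{Bauer}
Th.~Bauer, \emph{Quartic surfaces with $16$ skew conics},
J. Reine Angew. Math. \textbf{464} (1995), 207--217.

\bibitem{BL}
Ch.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second ed.,
Grundlehren Math. Wiss., vol.~302, Springer, Berlin, 2004.

\bibitem{BS}
C.~Bonnaf\'e and A.~Sarti, \emph{K3 surfaces with maximal finite automorphism
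groups containing $M_{20}$}, Ann. Inst. Fourier \textbf{71} (2021), 711--730.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Low-dimensional lattices. VI. Voronoi
reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser.~A
\textbf{436} (1992), 55--68.

\bibitem{D800}
A.~Degtyarev, \emph{$800$ conics on a smooth quartic surface},
J. Pure Appl. Algebra \textbf{226} (2022), 107077.

\bibitem{DKummer}
A.~Degtyarev, \emph{Conics in Kummer quartics}, 2021, arXiv:2108.11181.

\bibitem{Dall}
A.~Degtyarev, \emph{Conics on smooth quartic surfaces}, 2024, arXiv:2407.00493.

\bibitem{Eklund}
D.~Eklund, \emph{Curves on Heisenberg invariant quartic surfaces in projective
$3$-space}, Eur. J. Math. \textbf{4} (2018), arXiv:1010.4058.

\bibitem{Kani}
E.~Kani, \emph{Elliptic curves on abelian surfaces},
Manuscripta Math. \textbf{84} (1994), 199--223.

\bibitem{Mukai}
S.~Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu
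group}, Invent. Math. \textbf{94} (1988), 183--221.

\bibitem{Naskrecki}
B.~Naskr\k{e}cki, \emph{Explicit equations of $800$ conics on a Barth--Bauer
quartic}, 2021, arXiv:2108.13402.

\bibitem{Nikulin}
V.~V. Nikulin, \emph{On Kummer surfaces},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 278--293.

\bibitem{Silverman}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves},
Grad. Texts in Math., vol.~151, Springer, New York, 1994.

\end{thebibliography}

\end{document}
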